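# Normal Covers and the Dimension of Arbitrary Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the covering dimension of the product of an arbitrary family of topological spaces exceeds the supremum of the dimensions of its finite subproducts by at most one. We also prove that $\dim(X\times Y)\le\dim X+\dim Y+1$ whenever $Y$ is arbitrary and $X$ is metrizable, or a product of any number of stratifiable spaces. Both bounds are attained in every dimension. For metrizable $X$ with $\dim X=0$, the additional unit is needed for some $Y$ if, and only if, $X$ is not $\sigma$-locally compact. All results are proved in ZFC.

AMS 2020 Subject Classification: Primary 54F45, 54B10; Secondary 54E15, 54E20.

## 1. Introduction.

How far are the normal covers of a product determined by those of its factors? Pelant [14] showed that in any product of complete metric spaces they all arise from uniform covers by well-founded iterated refinement. Hohti, Hušek and Pelant [7] studied the question for partition-complete factors. (Their statement on uncountable products needs a correction, see Remark 8.2; we do not use it.) We consider the question without any completeness or covering assumption. Normal covers can then be far from rectangular, and the covering dimension, which is defined by means of them, measures the discrepancy.

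For two factors, the classical problem is the validity of
$$\dim(X\times Y)\le \dim X+\dim Y. \tag{$*$}$$
It holds for metrizable spaces (Katětov, Morita) and for rectangular products (Pasynkov [12]). Morita [10] proved it for arbitrary $Y$ when $X$ is paracompact and $\sigma$-locally compact. Wage [21] and Przymusiński [16] showed that $(*)$ can fail with $X$ separable metrizable and $Y$ Lindelöf, both of dimension zero. Without a metrizable factor, the product of two zero-dimensional Lindelöf spaces can have arbitrarily large dimension (Tsuda [20]). See [3] for an account of such examples and [19] for recent ones among groups.

For infinitely many factors, one compares the product with its finite subproducts. Its dimension is the supremum of theirs if the factors are metrizable (E. Pol [15]). The same holds if every finite cozero cover has a $\sigma$-locally finite refinement by cozero cylinders (Yajima [22]; see also Pasynkov [13]). For general inverse limits no estimate is possible: the limit of a sequence of zero-dimensional Lindelöf spaces can have any dimension (Charalambous [2]).

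We know of no earlier bound for the error, either in $(*)$ with a metrizable factor or for a general infinite product. We show that in both cases it is at most one. The reason is that a continuous function on the product is a limit of functions which factor through one metrizable space of the expected dimension. The rate of convergence varies from point to point, but a single real function records it. The closest antecedent of this phenomenon is the theorem of Oversteegen and Tymchatyn [11] that almost zero-dimensional spaces are at most one-dimensional (see also Levin and Pol [8]). For uncountable products there is no evident sequence of approximations. We obtain one from the finite differences of the function on Cantor cubes lying in the product.

Our main results are the following.

**Theorem A (Theorem 5.2, Corollary 6.4):** *Let $X$ be a metrizable space or, more generally, the product of any family of stratifiable spaces. Then for every space $Y$,*
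$$\dim(X\times Y)\le\dim X+\dim Y+1.$$

**Theorem B (Theorem 6.2):** *Let $(X_i:i\in I)$ be any family of spaces, and let $m$ be the supremum of the dimensions of its finite subproducts. Then*
$$m\le\dim\prod_{i\in I}X_i\le m+1.$$

**Theorem C (Theorem 7.1, Corollary 7.2):** *A metrizable space $X$ with $\dim X=0$ satisfies $(*)$ for all $Y$ if, and only if, it is $\sigma$-locally compact. The upper bounds in Theorems A and B are attained in all finite dimensions.*

## 2. Preliminaries.

Spaces are non-empty, and no separation axiom is assumed unless stated. A *map* is a continuous function. We put $\mathbb N=\{1,2,\dots\}$ and give $\mathbb R^d$ the maximum norm. The set of finite subsets of $A$ is denoted by $[A]$. A family of real functions is *locally finite* if each point has a neighbourhood on which all but finitely many of them vanish.

Let $p:Z\to W$ be a surjective map. A map $g$ of $Z$ into a metrizable space *factors through* $p$ if $g=h\circ p$ for some map $h$. Equivalently, for each $z_0$ we have $g(z)\to g(z_0)$ as $p(z)\to p(z_0)$.

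**Dimension.** We use the Katětov–Morita dimension: $\dim Z\le m$ if every finite cozero cover has a finite cozero refinement in which each point lies in at most $m+1$ members. For normal spaces this is the usual covering dimension, and for Tychonoff spaces it equals $\dim\beta Z$. It does not increase when we pass to a retract. We need three known results.

(D1) *Pasynkov's factorization theorem* (see [9], [3]). If $\dim Z\le m$, then any countably many maps of $Z$ into metrizable spaces factor through one map of $Z$ onto a metrizable space of dimension $\le m$.

(D2) ([4], Chapter 4.) Among metrizable spaces, the inequality $\dim\le m$ passes to subspaces, to countable unions and locally finite unions of closed subspaces, and to limits of inverse sequences. Moreover, $(*)$ holds for metrizable $X$ and $Y$.

(D3) (Morita [10].) If $X$ is paracompact Hausdorff and *$\sigma$-locally compact*, i.e., a countable union of closed locally compact subspaces, then $(*)$ holds for every $Y$.

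An *$m$-system* on $Z$, indexed by a set $A$, is a family of surjective maps $p_E:Z\to M_E$, $E\in[A]$, with two properties. Each $M_E$ is metrizable with $\dim M_E\le m$, and $p_E$ factors through $p_{E'}$ whenever $E\subset E'$. Such systems will be built by induction on $|E|$.

**Continuous convergence.** Let $g_k$ and $f$ be maps of $Z$ into a normed space. We say that $g_k\to f$ *continuously* if for every $z\in Z$ and $\varepsilon>0$ there are a neighbourhood $N$ of $z$ and $k_0$ such that $\|g_k-f\|<\varepsilon$ on $N$ for all $k\ge k_0$.

**Lemma 2.1:** *If $g_k\to f$ continuously and $\varepsilon>0$, then the sets $\{z:\sup_{j\ge k}\|g_j(z)-f(z)\|<\varepsilon\}$, $k\in\mathbb N$, form an increasing cozero cover of $Z$.*

**Proof.** The sets clearly increase and cover $Z$. Put $e_k=\min(\varepsilon,\sup_{j\ge k}\|g_j-f\|)$, and let $\eta>0$. Near any given point, all but finitely many terms of the supremum are less than $\eta$, so $e_k$ is within $\eta$ of a continuous function there. Hence $e_k$ is continuous, and the $k$th set is $\{e_k<\varepsilon\}$. $\square$

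**Stratifiable spaces.** A $T_1$-space $X$ is stratifiable if, and only if, each $d\in X$ has open neighbourhoods $G_1(d)\supset G_2(d)\supset\cdots$ with the following property: whenever $U$ is an open neighbourhood of $x$, there is $k$ with $x\notin\overline{\bigcup\{G_k(d):d\notin U\}}$. Such spaces are paracompact ([6], Section 5). In a metric space one takes the balls of radius $1/k$.

For each $k$, choose a locally finite partition of unity $(\varphi_{k,d}:d\in X)$ with $\varphi_{k,d}=0$ outside $G_k(d)$. Then:

(S) For every neighbourhood $U$ of a point $x$ there are $k_0$ and a neighbourhood $V\subset U$ of $x$ such that $\varphi_{k,d}$ vanishes on $V$ whenever $k\ge k_0$ and $d\notin U$.

## 3. The additional dimension.

**Definition 3.1:** Let $p$ map $Z$ onto a metrizable space $W$. We say that $p$ *controls* a map $f:Z\to\mathbb R^d$ if for every $\varepsilon>0$ there is an increasing cozero cover $(O_k:k\in\mathbb N)$ of $Z$ with the following property. For each $k$, every point of $W$ has a neighbourhood $U$ such that the oscillation of $f$ on $O_k\cap p^{-1}[U]$ is at most $\varepsilon$.

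This is a monotone variant of the $\sigma$-uniform covers of [7]. It is essential that the sets $O_k$ increase.

**Lemma 3.2:** *Suppose that every map $f:Z\to[0,1]^d$, $d\in\mathbb N$, is controlled by some map onto a metrizable space of dimension $\le m$. Then $\dim Z\le m+1$.*

**Proof.** Let $\{G_1,\dots,G_d\}$ be a cozero cover of $Z$. Choose a partition of unity $f=(f_1,\dots,f_d)$ with $G_j=\{f_j>0\}$. At each point some $f_j$ is at least $1/d$. Hence a set on which $f$ has oscillation at most $\varepsilon=1/(2d)$ lies in some $G_j$.

Let $p:Z\to W$ control $f$, where $\dim W\le m$, and take the sets $O_k$ for this $\varepsilon$. For each $k$ there is an open cover $\mathcal U_k$ of $W$ such that each set $O_k\cap p^{-1}[U]$, $U\in\mathcal U_k$, lies in some $G_j$. Choose maps $u_k:Z\to[0,1]$ with $O_k=\{u_k>0\}$, and put
$$\tau=-\log_2\sum_{k\in\mathbb N}2^{-k}u_k .$$
Then $\tau:Z\to[0,\infty)$ is continuous. If $z\notin O_k$, then $u_1(z)=\dots=u_k(z)=0$, and so $\tau(z)\ge k$.

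The sets $U\times[0,k)$, where $k\in\mathbb N$ and $U\in\mathcal U_k$, form an open cover of $W\times[0,\infty)$. The preimage of $U\times[0,k)$ under $(p,\tau)$ lies in $O_k\cap p^{-1}[U]$, hence in some $G_j$. By taking unions we get an open cover $\{H_1,\dots,H_d\}$ of $W\times[0,\infty)$ with $(p,\tau)^{-1}[H_j]\subset G_j$. By (D2), it has a finite open refinement in which each point lies in at most $m+2$ members. The preimage of this refinement is the required cozero cover. $\square$

**Lemma 3.3:** *If $g_k\to f$ continuously and every $g_k:Z\to\mathbb R^d$ factors through $p$, then $p$ controls $f$.*

**Proof.** Take for $O_k$ the sets of Lemma 2.1, formed with $\varepsilon/3$. Choose $U$ so that $g_k$ has oscillation at most $\varepsilon/3$ on $p^{-1}[U]$. $\square$

## 4. The support lemma.

The maps we have to factor use, near each point, only finitely many members of an $m$-system, but the members used vary with the point. The next construction assembles them into one metrizable space without raising the dimension.

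Let $(p_E:Z\to M_E)$ be an $m$-system indexed by $A$. We regard $M_E$ as a subspace of the unit ball of a normed space $B_E$. For each $k\in\mathbb N$, let $(v_{k,F}:F\in[A])$ be a locally finite family of non-negative maps on $Z$ such that $v_{k,F}$ factors through $p_F$. Define the finite sets
$$E_k(z)=\bigcup\{F: v_{j,F}(z)>0\text{ for some }j\le k\}.$$
Put $w_{k,\emptyset}=1$, and for non-empty $E\in[A]$ put
$$w_{k,E}=\min_{a\in E}\ \max\{v_{j,F}: j\le k,\ a\in F\subset E\}.$$

The map $w_{k,E}$ factors through $p_E$. It is positive at $z$ exactly when $E$ is a union of sets $F$ with $v_{j,F}(z)>0$ for some $j\le k$. Thus $E_k(z)$ is the largest $E$ with $w_{k,E}(z)>0$, and for each $k$ the family $(w_{k,E})$ is locally finite. Therefore
$$\Psi_k(z)=\bigl(v_{k,E}(z),\ w_{k,E}(z),\ w_{k,E}(z)\,p_E(z)\bigr)_{E\in[A]}$$
defines a map into the direct sum of the spaces $\mathbb R\times\mathbb R\times B_E$, with the supremum norm. Let $p=(\Psi_k:k\in\mathbb N)$ and $W=p[Z]$.

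**Lemma 4.1:** *The space $W$ is metrizable, $\dim W\le m$, and $p_\emptyset$ factors through $p$. Let $z_0\in Z$, $k\in\mathbb N$ and $E=E_k(z_0)$. Then, as $p(z)\to p(z_0)$,*

1) $\sup\{v_{k,F}(z):F\not\subset E\}\to0$;

2) $p_E(z)\to p_E(z_0)$.

**Proof.** The space $W$ lies in a countable product of normed spaces, and $p_\emptyset$ is one of the coordinates of $p$. Assertion 1) holds because $v_{k,F}(z_0)=0$ for $F\not\subset E$. Assertion 2) follows by dividing $w_{k,E}\,p_E$ by $w_{k,E}$, which is positive at $z_0$.

Let $P_k=(\Psi_1,\dots,\Psi_k)$ and $W_k=P_k[Z]$. As $W$ embeds in the inverse limit of the $W_k$, it suffices by (D2) to prove $\dim W_k\le m$. For $E\in[A]$ and $l\in\mathbb N$, let
$$S_{E,l}=\{z: E_k(z)=E,\ w_{k,E}(z)\ge 1/l\}.$$
The sets $P_k[S_{E,l}]$ cover $W_k$. Each is closed, since it is described by the conditions $w_{k,E}\ge1/l$ and $w_{k,E'}=0$ for all $E'\not\subset E$. For fixed $l$ they form a locally finite family. Indeed, the open ball of radius $1/l$ about $P_k(z_0)$ can meet $P_k[S_{E,l}]$ only if $w_{k,E}(z_0)>0$.

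On $S_{E,l}$, the coordinates of $P_k$ with index $E'\not\subset E$ vanish, and the finitely many others are continuous functions of $p_E$. Conversely, $p_E$ is recovered continuously from $P_k$ by division. So $P_k[S_{E,l}]$ is homeomorphic to the subspace $p_E[S_{E,l}]$ of $M_E$. Now (D2) gives $\dim W_k\le m$. $\square$

## 5. Products with a stratifiable factor.

We call a map of $X\times Y$ into a normed space *elementary* if it either depends on $x$ only or has the form
$$\sum_\alpha\varphi_\alpha(x)\,h_\alpha(y).$$
Here $(\varphi_\alpha)$ is a locally finite family of non-negative maps on $X$, and the $h_\alpha$ map $Y$ into the unit ball. The last clause of the following lemma will allow us to iterate it in Section 6.

**Lemma 5.1:** *Let $X,Y$ be any spaces with $\dim X+\dim Y\le m$. Any countably many elementary maps on $X\times Y$ factor through a map $p$ onto a metrizable space of dimension $\le m$. Moreover, $p$ can be taken to be the diagonal of countably many elementary maps.*

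**Proof.** List the given maps of the second kind as $g_k=\sum_{\alpha\in A_k}\varphi_\alpha h_\alpha$, adding zero maps if necessary. We take the $A_k$ disjoint and put $A=\bigcup A_k$.

By (D1), there is a map $q$ of $X$ onto a metrizable space $X'$ with $\dim X'\le\dim X$ through which the given maps of the first kind and the maps
$$x\mapsto(\varphi_\alpha(x))_{\alpha\in A_k}\in\ell_1(A_k)$$
all factor. By (D1) and induction on $|E|$, there is a $(\dim Y)$-system $(r_E:Y\to N_E)$, indexed by $A$, such that $h_\alpha$ factors through $r_E$ for $\alpha\in E$. By (D2), the maps $p_E=q\times r_E$ form an $m$-system on $X\times Y$.

Put $v_{k,\{\alpha\}}(x,y)=\varphi_\alpha(x)$ for $\alpha\in A_k$, and let all other $v_{k,F}$ be zero. Embed $X'$ and $N_E$ in unit balls separately, and form $p$ as in Section 4. The map $\Psi_k$ splits into two parts. The part $(v_{k,E},w_{k,E},w_{k,E}\,q)_E$ depends on $x$ only. The other part is $\sum_E w_{k,E}(x)\,r_E(y)$, with $r_E$ placed in the $E$th summand. Both are elementary.

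By Lemma 4.1, the image of $p$ has dimension $\le m$, and $q$ factors through $p$. It remains to factor $g_k$. Fix $z_0$, let $E=E_k(z_0)$, and let $p(z)\to p(z_0)$, where $z=(x,y)$. The finite sum of the terms with $\alpha\in A_k\cap E$ factors through $p_E$, so it tends to its value at $z_0$, which is $g_k(z_0)$. The remaining terms have total norm at most $\sum_{\alpha\in A_k\setminus E}\varphi_\alpha(x)$. This function factors through $q$ and vanishes at $z_0$, so it tends to $0$. $\square$

The approximations in the next proof are of the kind used by Borges [1] for extending functions and by W. Rudin [17] for separately continuous functions.

**Theorem 5.2:** *If $X$ is stratifiable and $Y$ is any space, then $\dim(X\times Y)\le\dim X+\dim Y+1$.*

**Proof.** We may assume that $m=\dim X+\dim Y$ is finite. Given a map $f:X\times Y\to[0,1]^d$, take partitions of unity satisfying (S) and define the elementary maps
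$$g_k(x,y)=\sum_{t\in X}\varphi_{k,t}(x)\,f(t,y).$$
Let $U\times N$ be a neighbourhood of $(x_0,y_0)$ on which $f$ has oscillation less than $\varepsilon$, and take $V$ and $k_0$ from (S). For $(x,y)\in V\times N$ and $k\ge k_0$, the value $g_k(x,y)$ is a convex combination of values of $f$ on $U\times N$. Hence it is within $\varepsilon$ of $f(x,y)$.

Thus $g_k\to f$ continuously. By Lemmas 5.1 and 3.3, $f$ is controlled by a map onto a metrizable space of dimension $\le m$. Now apply Lemma 3.2. $\square$

## 6. Normal covers in arbitrary products.

Let $Z=\prod_{i\in I}Z_i$, and write $Z_F=\prod_{i\in F}Z_i$. Fix a base point $b\in Z$. For $z\in Z$ and $A\subset I$, let $z_A$ be the point of $Z$ which agrees with $z$ on $A$ and with $b$ elsewhere.

Identify the subsets of $I$ with the points of the Cantor cube $2^I$. Let $C$ be the Banach space of all maps $2^I\to\mathbb R^d$. The function $(z,A)\mapsto z_A$ is continuous on $Z\times2^I$, and $2^I$ is compact. Hence every map $g:Z\to\mathbb R^d$ gives a map
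$$\hat g:Z\to C,\qquad \hat g(z)(A)=g(z_A).$$

If $g_k\to f$ continuously, then $\hat g_k\to\hat f$ continuously. Indeed, given $z^0$ and $\varepsilon$, the compact set $\{z^0_A:A\subset I\}$ has a neighbourhood on which $|g_k-f|<\varepsilon/2$ for all large $k$. This neighbourhood contains all the points $z_A$ when $z$ is near $z^0$.

For $J\in[I]$, let $C_J$ consist of those $h\in C$ which satisfy $h(A)=h(A\cap J)$ for all $A$. The union of the $C_J$ is dense in $C$. For $F\in[I]$ and $h\in C$, put
$$\Delta_Fh=\sum_{A\subset F}(-1)^{|F\setminus A|}h(A).$$
By Möbius inversion, for finite $J$,
$$h(J)=\sum_{F\subset J}\Delta_Fh. \tag{1}$$
If $F\not\subset J$, then $\Delta_F$ vanishes on $C_J$, and therefore
$$|\Delta_Fh|\le 2^{|F|}\operatorname{dist}(h,C_J). \tag{2}$$

**Lemma 6.1:** *Let $g_k\to f$ continuously, where $g_k,f:Z\to\mathbb R^d$. Let $(p_F)$ be an $m$-system on $Z$, indexed by $I$, such that $z\mapsto g_k(z_F)$ factors through $p_F$ for all $k$ and $F$. Then $f$ is controlled by a map onto a metrizable space of dimension $\le m$.*

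**Proof.** Put
$$v_{k,F}(z)=\max\bigl(0,\ |\Delta_F\hat g_k(z)|-4^{-k}\bigr)\quad\text{if }|F|\le k,$$
and $v_{k,F}=0$ otherwise. Then $v_{k,F}$ factors through $p_F$.

For fixed $k$, these maps form a locally finite family. To see this, take any $z^0$ and choose $J$ with $\operatorname{dist}(\hat g_k(z^0),C_J)<8^{-k}$. The same inequality holds throughout a neighbourhood of $z^0$. By (2), $v_{k,F}$ vanishes on that neighbourhood unless $F\subset J$.

Let $p:Z\to W$ be the map of Lemma 4.1. We show that it controls $f$. Fix $\varepsilon>0$. If $2^{1-k}>\varepsilon$, put $O_k=\emptyset$. Otherwise, let $O_k$ be the set of all $z$ such that
$$\sup_{j\ge k}\|\hat g_j(z)-\hat f(z)\|<\varepsilon$$
and
$$\operatorname{dist}(\hat f(z),C_J)<\varepsilon\quad\text{for some }J\text{ with }|J|\le k.$$
The first condition defines a cozero set by Lemma 2.1. The second defines the preimage of an open subset of $C$. So the $O_k$ form an increasing cozero cover of $Z$.

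Fix $k$ with $2^{1-k}\le\varepsilon$ and a point $z^0\in Z$, and let $E=E_k(z^0)$. By Lemma 4.1, $p(z^0)$ has a neighbourhood $U$ such that every $z\in p^{-1}[U]$ satisfies
$$|\Delta_F\hat g_k(z)|<2\cdot4^{-k}\quad\text{whenever }F\not\subset E,\ |F|\le k, \tag{3}$$
$$|g_k(z_E)-g_k(z^0_E)|<\varepsilon. \tag{4}$$

Let $z\in O_k\cap p^{-1}[U]$ and $h=\hat g_k(z)$. There is $J$ with $|J|\le k$ and $\operatorname{dist}(h,C_J)<2\varepsilon$. Consequently $|h(A)-h(A\cap J)|<4\varepsilon$ for all $A\subset I$. By (1) and (3),
$$|h(J)-h(J\cap E)|\le\sum_{F\subset J,\ F\not\subset E}|\Delta_Fh|\le2^k\cdot2\cdot4^{-k}\le\varepsilon .$$
Passing from $I$ to $J$, then to $J\cap E$, and then to $E$, we obtain $|h(I)-h(E)|<9\varepsilon$.

Now $h(I)=g_k(z)$ is within $\varepsilon$ of $f(z)$, and $h(E)=g_k(z_E)$. By (4), $|f(z)-g_k(z^0_E)|<11\varepsilon$. So $f$ has oscillation at most $22\varepsilon$ on $O_k\cap p^{-1}[U]$. As $\varepsilon$ was arbitrary, $p$ controls $f$. $\square$

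**Theorem 6.2:** *Let $(Z_i:i\in I)$ be any family of spaces, and let $m=\sup\{\dim Z_F:F\in[I]\}$. Then $m\le\dim\prod_IZ_i\le m+1$.*

**Proof.** Each $Z_F$ is a retract of $Z$, which gives the first inequality. For the second, assume $m<\infty$, and let $f:Z\to[0,1]^d$ be a map. We regard $f(z_F)$ as a function on $Z_F$.

By induction on $|F|$, use (D1) to choose a map of $Z_F$ onto a metrizable space of dimension $\le m$. We require that $f(z_F)$ factor through it, and also the maps already chosen for the proper subsets of $F$, composed with the projections. Composing the chosen maps with the projections $Z\to Z_F$ gives an $m$-system. Apply Lemma 6.1 with $g_k=f$, and then Lemma 3.2. $\square$

In particular, a product is finite-dimensional exactly when the dimensions of its finite subproducts are bounded. Applying Theorems 5.2 and 6.2 in succession would cost two additional dimensions. In fact, one suffices.

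**Theorem 6.3:** *For $i\in I$, let $X_i$ be stratifiable and let $Y_i$ be any space. If $\dim X_F\le n$ and $\dim Y_F\le r$ for all $F\in[I]$, then*
$$\dim\Bigl(\prod_IX_i\times\prod_IY_i\Bigr)\le n+r+1.$$

**Proof.** Put $Z_i=X_i\times Y_i$, write the points of $Z$ as $z=(x,y)$, and let $f:Z\to[0,1]^d$ be a map. On each $X_i$ choose partitions of unity $(\varphi^i_{k,t})$ satisfying (S). Let $\nu_{k,x}$ be the product of the finitely supported probability measures
$$\sum_{t\in X_i}\varphi^i_{k,t}(x_i)\,\delta_t,\qquad i\in I.$$
It is a Radon measure on the compact product of their supports. Define
$$g_k(x,y)=\int f(t,y)\,d\nu_{k,x}(t).$$
For finite $J$ and $s\in X_J$, the set of all $t$ extending $s$ has $\nu_{k,x}$-measure
$$\theta_s(x)=\prod_{i\in J}\varphi^i_{k,s_i}(x_i).$$

We first check that $g_k$ is continuous at a given point $(x^0,y^0)$. Let $K=\prod K_i$ be the support of $\nu_{k,x^0}$, and let $\eta>0$. Cover $K\times\{y^0\}$ by finitely many sets $U\times N$ on which $f$ has oscillation less than $\eta$. Here the $U$ are basic open sets and the $N$ are neighbourhoods of $y^0$. Let $J$ be the finite set of coordinates restricted by these $U$, and let $N_0$ be the intersection of these $N$.

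For each $s$ in the finite set $K_J$ there is $u(s)\in[0,1]^d$ such that $|f(t,y)-u(s)|<\eta$ whenever $t$ extends $s$ and $y\in N_0$. Therefore, for $y\in N_0$,
$$\Bigl|g_k(x,y)-\sum_{s\in K_J}\theta_s(x)u(s)\Bigr|\le\eta+1-\sum_{s\in K_J}\theta_s(x).$$
The $\theta_s$ are continuous and their sum at $x^0$ is $1$. Continuity of $g_k$ follows.

Next, let $U\times N$ be a neighbourhood of $(x^0,y^0)$, with $U$ basic, on which $f$ has oscillation less than $\varepsilon$. Apply (S) in the finitely many coordinates restricted by $U$. It shows that $\nu_{k,x}$ is concentrated on $U$ for all large $k$ and all $x$ in a fixed neighbourhood of $x^0$. Hence $g_k\to f$ continuously.

For finite $F$, we have $g_k(z_F)=\sum_{s\in X_F}\theta_s(x)h_s(y)$. Here $h_s$ is obtained by integrating $f$ in the $X$-coordinates outside $F$, against the compactly supported measure determined by the base point. Thus $h_s$ is continuous on $Y_F$, and $g_k(z_F)$ is an elementary map on $X_F\times Y_F$.

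Elementary maps remain elementary when composed with the projections between finite subproducts. So we may repeat the induction in the proof of Theorem 6.2, using Lemma 5.1 in place of (D1). This gives an $(n+r)$-system satisfying the hypothesis of Lemma 6.1, and Lemma 3.2 completes the proof. $\square$

**Corollary 6.4:** *If $X$ is a product of stratifiable spaces and $Y$ is any space, then $\dim(X\times Y)\le\dim X+\dim Y+1$.*

**Proof.** The finite subproducts of $X$ have dimension at most $\dim X$. In Theorem 6.3, let one $Y_i$ be $Y$ and let the others be singletons. $\square$

## 7. The converse of Morita's theorem.

We now determine, for zero-dimensional metrizable factors, when the additional dimension occurs. The climbing argument in Step 3 below goes back to Erdős [5], whose space also underlies the examples of [21] and [16]. The choice of a point outside a family of compact sets in Step 2 resembles Scheepers' proof [18] of Telgársky's theorem on the Menger game.

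**Theorem 7.1:** *For a metrizable space $X$ with $\dim X=0$, the following are equivalent:*

1) *$X$ is $\sigma$-locally compact;*

2) *$\dim(X\times Y)\le\dim Y$ for every space $Y$;*

3) *$\dim(X\times Y)=0$ for every Tychonoff space $Y$ with $\dim Y=0$.*

**Proof.** The implication 1)$\Rightarrow$2) is (D3), and 2)$\Rightarrow$3) is trivial. Assume that $X$ is not $\sigma$-locally compact. We construct a Tychonoff space $Y$ with $\dim Y=0$ and a map $f:X\times Y\to[0,1]$ such that no clopen set separates $f^{-1}(0)$ from $f^{-1}(1)$. Then $\dim(X\times Y)>0$.

Fix a metric on $X$ and partitions $\mathcal P_0=\{X\},\mathcal P_1,\mathcal P_2,\dots$ into non-empty clopen sets. We take each to refine its predecessor, and $\mathcal P_j$ to have mesh at most $1/j$ for $j\ge1$. Their members are called *cells*. A cell is contained in only finitely many cells. Choose a point $x_s$ in each cell $s$. A *gap* is a decreasing sequence $\gamma=(\gamma_m)$ of clopen subsets of $X$ with empty intersection.

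**Step 1. The space $Y$.** A *word* of length $n\ge0$ is a sequence
$$y=(\gamma^1,s_1,t_1,\dots,\gamma^n,s_n,t_n)$$
of gaps $\gamma^i$, cells $s_i$ and rational numbers $t_i$, where
$$X=s_0\supset s_1\supset\dots\supset s_n,\qquad 0=t_0\le t_1\le\dots\le t_n\le1.$$
Put $s(y)=s_n$ and $t(y)=t_n$, and let
$$f_y=\sum_{i=1}^n(t_i-t_{i-1})\,1_{s_i}.$$
Then $f_y:X\to[0,1]$ is locally constant and equals $t(y)$ on $s(y)$. If a word $y'$ extends $y$, then
$$0\le f_{y'}-f_y\le t(y')-t(y). \tag{5}$$

Let $L$ consist of all words and of all sequences $y\gamma$ obtained by appending a gap to a word. Put $f_{y\gamma}=f_y$. Words are isolated points of $L$. The basic neighbourhoods of $y\gamma$ are the sets $N_m(y\gamma)$, consisting of $y\gamma$ and all elements of $L$ which begin with $(y,\gamma,s,t)$ for some $t$ and some cell $s\subset\gamma_m$.

Any two basic open sets are disjoint or nested. A cell lies in only finitely many terms of a given gap. Hence the basic neighbourhoods of a point intersect in that point, and each basic set lies in only finitely many others. It follows that the basic sets are clopen and that $L$ is Tychonoff. For any open cover, the maximal basic sets contained in its members form a partition of $L$. So $\dim L=0$.

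The function $f(x,z)=f_z(x)$ is continuous on $X\times L$. Indeed, given $x$ and $y\gamma$, choose $m$ with $x\notin\gamma_m$. Then $f_z=f_y$ outside $\gamma_m$ for all $z\in N_m(y\gamma)$.

Let $Y$ be the set of all $u\in\beta L$ with the following property. For every $x\in X$ and $\varepsilon>0$, there are neighbourhoods $U$ of $x$ and $V$ of $u$ such that $f$ has oscillation at most $\varepsilon$ on $U\times(V\cap L)$. Then $L\subset Y\subset\beta L$, so $\beta Y=\beta L$ and $\dim Y=0$. The set $X\times L$ is dense in $X\times Y$, and $f$ has a limit at each point of $X\times Y$. Hence $f$ extends continuously to $X\times Y$.

Suppose, for a contradiction, that there is a map $\chi:X\times Y\to\{0,1\}$ which agrees with $f$ on $f^{-1}[\{0,1\}]$.

**Step 2. A point of $X$.** For a word $y$ and a gap $\gamma$, put $c(y,\gamma)=\chi(x_{s(y)},y\gamma)$. By continuity, there is a term $H(y,\gamma)$ of $\gamma$ such that
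$$\chi(x_{s(y)},z)=c(y,\gamma)\quad\text{if }z\in L\text{ begins with }(y,\gamma,s,t),\ s\subset H(y,\gamma). \tag{6}$$

The closed set $K(y)=X\setminus\bigcup_\gamma H(y,\gamma)$ is compact. Otherwise it contains a sequence $(a_l)$ with no cluster point in $X$. The cells $D_l\in\mathcal P_l$ containing $a_l$ then form a locally finite sequence. So the sets $\bigcup_{l\ge m}D_l$ form a gap all of whose terms meet $K(y)$, which is impossible.

For each word $y$ and each cell $s$ contained in some $H(y,\gamma)$, select one such gap and call it $\gamma(y,s)$. We define the *special* words recursively. The empty word is special, and if $y$ is special, then so is every word of the form $(y,\gamma(y,s),s,t)$.

A special word is determined by its cells and its rational numbers. Hence, for each cell $s$, only countably many special words satisfy $s(y)=s$. It follows that
$$\bigcup\{K(y)\cap s(y): y\text{ special}\}$$
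is the union of countably many discrete families of compact sets. The union of each such family is closed and locally compact. So there is a point $x\in X$ outside the displayed set. Whenever $y$ is special and $x\in s(y)$, the gap $\gamma(y,s)$ is defined for all sufficiently small cells $s$ containing $x$.

**Step 3. A sequence of words.** A *node* is a pair $(y,s)$ such that:

- $y$ is a special word, say of length $n$;
- $s$ is a cell of diameter at most $1/(n+1)$ with $x\in s\subset s(y)$;
- $\gamma(y,s)$ is defined.

Its *height* is $t(y)$, its *colour* is $c(y,\gamma(y,s))$, and its *test point* is $x_{s(y)}$. Nodes of height $0$ have colour $0$, and nodes of height $1$ have colour $1$.

The *continuations* of the node $(y,s)$ are the words $(y,\gamma(y,s),s,t)$. Its *children* are the nodes whose word is one of these continuations. By Step 2, there is a node with the empty word, and every node has children of every rational height between its own height and $1$. By (6):

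(†) If $z\in L$ begins with a continuation of a node, then the value of $\chi(\cdot,z)$ at the test point of that node is the colour of that node.

Call a node *good* if it is the first term of an infinite sequence of nodes, each a child of the preceding one, all of the same height and all of colour $0$. Nodes of height $0$ are good, and every good node has a good child.

Let $\nu_0$ be a node with the empty word. Given a good node $\nu_{k-1}$, let $a_k$ be the supremum of the heights of its good proper descendants. Choose a good proper descendant $\nu_k$ of height greater than $a_k-2^{-k}$. Let $y_k$ be its word and $x_k$ its test point.

Choose a rational number $t\le1$ with $t(y_k)\le t\le t(y_k)+2^{1-k}$ such that either $t>a_k$ or $t=1$. Take a child of $\nu_k$ of height $t$, then a child of that node of height $t$, and so on. The first of these nodes is not good, by the choice of $t$. Hence one of them has colour $1$. Let $x_k'$ be its test point, and let $w_k$ be its continuation with last entry $t$. By (†),
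$$\chi(x_k,w_k)=0,\qquad\chi(x'_k,w_k)=1. \tag{7}$$

Both test points lie in the cell $s(y_k)$, which contains $x$ and has diameter at most $1/k$. Thus $x_k\to x$ and $x_k'\to x$.

The numbers $t(y_k)$ are non-decreasing and bounded. By (5), the functions $f_{y_k}$ converge uniformly to a continuous function $f_\infty$. Also by (5), $|f_{w_k}-f_{y_k}|\le2^{1-k}$. So $f_{w_k}\to f_\infty$ uniformly.

**Step 4. The contradiction.** The words $y_k$ are initial segments of one infinite sequence $y_\infty$, and $w_k$ extends $y_k$. We claim that $(w_k)$ has no cluster point in $L$. This is clear for the isolated points, since the lengths of the $w_k$ tend to infinity.

Consider a point $y\gamma$. If it is not an initial segment of $y_\infty$, then only finitely many $w_k$ extend it. If it is, let $s$ be the cell which follows it in $y_\infty$, and choose $m$ with $s\not\subset\gamma_m$. Then $N_m(y\gamma)$ contains $w_k$ for only finitely many $k$. This proves the claim.

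The $w_k$ are isolated, so the sets $T_j=\{w_k:k\ge j\}$ are clopen in $L$. Their closures in $\beta L$ are clopen and have a common point $u$. Since $f_{w_k}\to f_\infty$ uniformly, these closures, as neighbourhoods of $u$, show that $u\in Y$.

Now $\chi$ is constant on some neighbourhood $U\times V$ of $(x,u)$. The set $V$ contains $w_k$ for infinitely many $k$, while $U$ contains $x_k$ and $x'_k$ for all large $k$. This contradicts (7). $\square$

**Corollary 7.2:** *Let $n,r\ge0$.*

1) *There are a Polish space $X$ and a Tychonoff space $Y$ with $\dim X=n$, $\dim Y=r$ and $\dim(X\times Y)=n+r+1$.*

2) *There is a countable product of Tychonoff spaces which has dimension $n+1$, although all its finite subproducts have dimension $\le n$.*

**Proof.** By the Baire category theorem, $\mathbb N^{\mathbb N}$ is not $\sigma$-locally compact. Let $Y_0$ and $f$ be constructed for it as above, and put $Z=\mathbb N^{\mathbb N}\times Y_0$. We claim that $\dim(Z\times[0,1]^l)\ge l+1$ for all $l\ge0$. We know this for $l=0$.

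Suppose that $l\ge1$ and the dimension is at most $l$. By (D1), the map
$$h=f\times\mathrm{id}:Z\times[0,1]^l\to[0,1]^{l+1}$$
factors through a metrizable space of dimension $\le l$. On such a space, maps from closed subsets into the $l$-sphere extend [4]. So there is a map $g$ of $Z\times[0,1]^l$ into the boundary $\partial[0,1]^{l+1}$ which agrees with $h$ wherever $h$ takes values in that boundary.

Collapse to a point everything in the boundary except the interior of the face $\{1\}\times[0,1]^l$. Then each $g(z,\cdot)$ induces a self-map of the sphere $[0,1]^l/\partial[0,1]^l$. Its degree is a locally constant function of $z$, equal to $0$ where $f=0$ and to $1$ where $f=1$. This gives a clopen set separating $f^{-1}(0)$ from $f^{-1}(1)$, a contradiction. The claim follows.

For 1), take $X=\mathbb N^{\mathbb N}\times[0,1]^n$ and $Y=Y_0\times[0,1]^r$. By (D3), $\dim X\le n$ and $\dim Y\le r$. The claim and Theorem 5.2 force all three equalities.

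For 2), take $Y_0\times[0,1]^n\times\mathbb N\times\mathbb N\times\cdots$, and use (D3), the claim and Theorem 6.2. $\square$

## 8. Additional remarks: $\Sigma$-products and the locally fine coreflection.

**Remark 8.1:** The proof of Theorem 6.2 uses only two properties of the domain of $f$. It contains the finite subproducts through $b$, and it is closed under the operations $z\mapsto z_A$. The theorem therefore also holds for the $\Sigma$-product and the $\sigma$-product of an arbitrary family of spaces.

**Remark 8.2:** One might try to prove Theorem 6.2 by well-founded refinements, as in [14]. But these need not reach all normal covers, even for scattered paracompact factors. The following example shows that Theorem B of [7] does not hold in the generality stated there.

Let $P=\mathbb N^{\omega_1}$, and let $\mathcal S$ be its cover by the sets $\{x:x_\alpha=x_\beta=n\}$, $\alpha\ne\beta$. It has no countable subcover. Let $T$ consist of the non-empty basic clopen subsets $V$ of $P$, taken as isolated points, and one further point $\infty$. The neighbourhood filter of $\infty$ is generated by the sets
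$$\{\infty\}\cup\{V:V\cap S=\emptyset\},\qquad S\in\mathcal S.$$
Then $T$ is paracompact and scattered, hence partition-complete. The set $G=\bigcup_V\{V\}\times V$ is clopen in $T\times P$ and misses $\{\infty\}\times P$.

Suppose that an open rectangle $O\times B$ with $\infty\in O$ misses $G$. Let $S_1,\dots,S_k\in\mathcal S$ determine a neighbourhood of $\infty$ inside $O$. Then $B\subset S_1\cup\dots\cup S_k$, since otherwise some $V\subset B$ would belong to $O$. So countably many such rectangles cannot cover $\{\infty\}\times P$.

On the other hand, consider the locally fine coreflection of the product of the fine uniformities of $T$ and the copies of $\mathbb N$. By induction on the Ginsburg–Isbell derivatives, each of its covers has a refinement by open rectangles, countably many of which cover $\{\infty\}\times P$. Thus the normal cover consisting of $G$ and its complement does not belong to this coreflection.

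We leave two questions open. Does the inequality of Theorem 5.2 hold for every paracompact Čech-complete, or even partition-complete, space $X$? Can the space $Y$ in the proof of Theorem 7.1 be chosen paracompact in ZFC?
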